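\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\TCH}{\mathbb{T}_{\mathrm{CH}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\too}{\twoheadrightarrow}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Cont}{Cont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Recognizing Toposes of Topological Monoid Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

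\begin{document}
\maketitle

\begin{abstract}
Rogers characterized the toposes of continuous actions of topological monoids as the hyperconnected quotients of toposes of discrete monoid actions. We show that this condition is not sufficient, and identify what must be added to it. We then ask when the point which appears in the characterization can be eliminated. A regular theory of any cardinality is classified by a topos of continuous monoid actions if and only if it proves every regular sentence. We also obtain exact criteria for presheaves on countable categories and for countable sites with amalgamation. No criterion of this kind extends to coherent theories: we exhibit a computable coherent theory which is classified by a topos of continuous monoid actions if and only if the continuum hypothesis holds.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{R}, Rogers showed that the continuous actions on discrete sets of a monoid $M$ with a topology $\tau$ form a Grothendieck topos $\Cont(M,\tau)$. We call a topos equivalent to one of these a \textbf{topos of continuous actions}. The main theorem of that paper, \cite[Theorem 3.20]{R}, asserts that a topos $\Ecal$ is a topos of continuous actions if and only if
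\begin{equation}\label{eq:R}
\text{$\Ecal$ has a point which is an essential surjection followed by a hyperconnected morphism.}\tag{R}
\end{equation}
Equivalently, $\Ecal$ receives a hyperconnected morphism from the topos $\PSh(M)$ of all actions of some monoid. Rogers asked for a characterization which does not presuppose a point, and for a description of the theories which these toposes classify \cite[\S1.4, \S5.4]{R}. Sufficient conditions on sites were derived from \eqref{eq:R} in \cite[Chapter 6]{RT}, following Caramello's treatment of groups \cite{C}, and have recently been applied by Ye \cite{Y2}. For profinite monoids, a characterization is given in \cite{Y1}.

In this article we show that \eqref{eq:R} is not sufficient, prove a corrected characterization, and answer Rogers's questions for several large classes of toposes. The difficulty is the difference between continuous and uniformly continuous actions. For a given transformation monoid, this distinction is drawn by Li \cite{L} and by Di, Li and Liang \cite{DLL}, who give sufficient conditions for the two notions to agree. Our concern is whether \emph{any} monoid presents a given topos. \textit{We shall see in Theorem \ref{thm:CH} that, for one explicit finitary theory satisfying \eqref{eq:R}, this is equivalent to the continuum hypothesis.} We therefore do not give a point-free criterion for all toposes. Corollary \ref{crly:nogo} says in what sense there is none.

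\subsection*{Overview}

In Section \ref{sec:obstruction} we find a property of towers which holds in every topos of continuous actions, and a hyperconnected quotient of the topos of actions of a countable monoid in which it fails (Theorem \ref{thm:counter}).

In Section \ref{sec:fine} we introduce \emph{fine} hyperconnected morphisms. They are precisely the morphisms induced by topologies (Proposition \ref{prop:fine}), which provides the intrinsic description requested in \cite[Conjecture 3]{R}. The corrected characterization is Theorem \ref{thm:char}. The arguments of this section are formal. The work lies in deciding when their conditions can be met.

In Section \ref{sec:eliminate} we eliminate the point. We treat presheaves on countable categories (Proposition \ref{prop:presheaf}), sites with free or dense amalgamation (Theorem \ref{thm:amalg}), and regular theories of arbitrary cardinality (Corollary \ref{crly:regular}). For a countable hereditary site with amalgamation, we show that if any monoid presents the topos, then the Polish monoid of its Fra\"iss\'e point does (Theorem \ref{thm:test}).

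In Section \ref{sec:CH} we construct the theory which detects the continuum hypothesis (CH). Section \ref{sec:conclusion} records what remains open.

We work in ZFC, and `topos' means Grothendieck topos. Standard facts about toposes and classifying toposes can be found in \cite{J,MM}.

\section{An obstruction to topological presentations}\label{sec:obstruction}

\subsection{Recap on continuous actions}

Monoids act on the right. For an element $x$ of an $M$-set and $m\in M$, put
\[\Ical_x^m:=\{m'\in M\mid xm'=xm\}.\]
An $M$-set is continuous for $\tau$ exactly when all its sets $\Ical_x^m$ are open, and the inclusion of $\Cont(M,\tau)$ in $\PSh(M)$ is the inverse image of a hyperconnected morphism \cite[\S1]{R}. The forgetful functor defines the \textbf{canonical point} of $\Cont(M,\tau)$. Every essential surjective point of a topos is, up to equivalence, the canonical point of some $\PSh(M)$ \cite{RD}.

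We identify hyperconnected morphisms out of a topos with full replete subcategories closed under finite products, coproducts, subobjects and quotients \cite[A4.6]{J}. An object is \textbf{supercompact} if every jointly epic family of morphisms into it contains an epimorphism. In $\Cont(M,\tau)$ these are the $M$-sets generated by one element.

For a point $p$ we write $pX$ for $p^*X$. Given $g:X\to Y$ and $x\in pX$, we write $g(x)$ for the image of $x$ in $pY$. A point is surjective when $p^*$ is faithful, or equivalently conservative.

\subsection{Towers}

The following lemma is a relative of the weak countable choice principle of \cite{BRS}.

\begin{lemma}\label{lem:tower}
Let $X_0\leftarrow X_1\leftarrow\cdots$ be a tower of epimorphisms in $\Cont(M,\tau)$. Suppose that for each $x\in X_0$ there is $n(x)$ such that, for all $n\geq n(x)$, the map $X_{n+1}\to X_n$ is injective on the elements lying over $x$. Then the tower has a cone $(Y\to X_n)_n$ in $\Cont(M,\tau)$ with $Y\to X_0$ epic.
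\end{lemma}
\begin{proof}
Let $Y$ be the limit in $\PSh(M)$, which maps onto $X_0$. Each $y\in Y$ is the only element of $Y$ with its image in $X_{n(y_0)}$. So for $m\in M$ and $n=n(y_0m)$ we have $\Ical_y^m=\Ical_{y_n}^m$, which is open. Thus $Y$ is continuous.
\end{proof}

\begin{thm}\label{thm:counter}
Let $M=\{1\}\cup\{b_k,c_k\mid k\in\omega\}$, with $mm'=m$ whenever $m\neq1$. Let $\Ecal$ be the category of $M$-sets in which every element $x$ satisfies $xb_k=xc_k$ for all but finitely many $k$. Then $\Ecal$ satisfies \eqref{eq:R}, but it is not a topos of continuous actions.
\end{thm}
\begin{proof}
The subcategory $\Ecal$ is closed under finite products, coproducts, subobjects and quotients, so it satisfies \eqref{eq:R}.

Let $A_n\in\Ecal$ be the quotient of the $M$-set $M$ which identifies $b_k$ with $c_k$ for each $k\geq n$. The $b_k$ and $c_k$ are fixed points, so they are global elements of each $A_n$. The kernel pair of $A_{n+1}\too A_n$ is the union of the diagonal and the global elements $(b_n,c_n)$ and $(c_n,b_n)$. Both of these lie over $b_n:1\to A_0$, and the global elements $b_n$ of $A_0$ are pairwise disjoint. Every point $p$ of $\Ecal$ preserves these facts. Hence, over a given element of $pA_0$, the map $pA_{n+1}\to pA_n$ fails to be injective for at most one $n$.

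If $\Ecal$ were a topos of continuous actions, Lemma \ref{lem:tower} would therefore give a cone $(Y\to A_n)_n$ in $\Ecal$ with $Y\to A_0$ epic. Take an element $y$ of the $M$-set $Y$ lying over $1\in A_0$. Its image in every $A_n$ is $1$. Since $b_k\neq c_k$ in $A_{k+1}$, we have $yb_k\neq yc_k$ for every $k$. This contradicts $Y\in\Ecal$.
\end{proof}

\begin{rmk}\label{rmk:gap}
The gap in \cite{R} is in the last paragraph of the proof of Proposition 3.19. Each class of an open congruence contains a basic neighbourhood of each of its elements, but the congruence defining that neighbourhood may depend on the element. In our example the monoid constructed there is $\varprojlim A_n=M$ with the discrete topology. The $M$-set $M$ is then continuous, but it is not a quotient of any $A_n$.

The topos $\Ecal$ has all the intrinsic properties found in \cite[\S1.3--1.4]{R}, since these follow from \eqref{eq:R}. Moreover, $1$ and the $A_n$ form a countable site with image factorizations in which any two objects are covered by a third. So the site criterion of \cite{RT}, in the form quoted in \cite[proof of Theorem 3.1]{Y2}, also needs a further hypothesis. We recover the application made there in Example \ref{xmpl:K}.
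\end{rmk}

\section{The corrected characterization}\label{sec:fine}

\subsection{Fine hyperconnected morphisms}

The name below comes from fine uniform spaces, on which continuous maps are uniformly continuous.

\begin{dfn}\label{dfn:fine}
Let $h:\Fcal\to\Ecal$ be hyperconnected, where $\Fcal$ has an essential surjective point. An object $X$ of $\Fcal$ is \textbf{locally in $\Ecal$} if, for all morphisms $m:Q\to P$ and $x:P\to X$ with $P,Q$ indecomposable projective, there is $y:P\to Y$ with $Y\in\Ecal$ such that
\[y\circ m'=y\circ m\ \Longrightarrow\ x\circ m'=x\circ m\qquad\text{for all }m':Q\to P.\]
We call $h$ \textbf{fine} if every object which is locally in $\Ecal$ belongs to $\Ecal$.
\end{dfn}

This definition makes no reference to a monoid presenting $\Fcal$.

\begin{prop}\label{prop:fine}
A hyperconnected morphism $h:\PSh(M)\to\Ecal$ is fine if and only if $\Ecal=\Cont(M,\tau)$ for some topology $\tau$ on $M$.
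\end{prop}
\begin{proof}
As $\Ecal$ is closed under finite products, the sets $\Ical_y^m$ with $y\in Y\in\Ecal$ form a base for a topology $\tau_h$. For $P=Q=M$, the condition in Definition \ref{dfn:fine} says that each $\Ical_x^m$ contains some $\Ical_y^m$. This means that $X$ is $\tau_h$-continuous.

This case implies the general one. Indeed, $P$ and $Q$ are retracts of $M$, so there are $i:P\to M$ and $r:M\to P$ with $r\circ i=1$, and an epimorphism $r':M\too Q$. If $y$ works for $i\circ m\circ r'$ and $x\circ r$, then $y\circ i$ works for $m$ and $x$.

Thus $h$ is fine exactly when $\Ecal=\Cont(M,\tau_h)$. Finally, if $\Ecal=\Cont(M,\tau)$ then $\tau_h\subseteq\tau$, whence $\Ecal\subseteq\Cont(M,\tau_h)\subseteq\Cont(M,\tau)=\Ecal$.
\end{proof}

\subsection{Endomorphisms of a point}

Let $p$ be a point of $\Ecal$, and let $L_p$ be the monoid of natural endomorphisms of $p^*$, composed from left to right. It acts on the right on every $pX$, and $g(x)f=g(xf)$ for morphisms $g$ of $\Ecal$. Give $L_p$ the topology with base the sets $\Ical_x^f$, for $x\in pX$. Each $pX$ is then continuous. Multiplication is continuous, since it maps $\Ical_x^f\times\Ical_{xf}^{f'}$ into $\Ical_x^{ff'}$. We consider two conditions on $p$, concerning orbits and supports.
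\begin{itemize}
\item[(O)] For every object $X$ and $x\in pX$, there is a subobject $S\subseteq X$ with $xL_p=pS$.
\item[(S)] Every element $z$ of a continuous $L_p$-set has a \textbf{support}: an element $x$ of some $pX$ such that $xf=xg$ implies $zf=zg$, for all $f,g\in L_p$.
\end{itemize}
Supports correspond to the uniform supports of \cite{L,DLL}.

\begin{lemma}\label{lem:orbit}
Let $p$ be surjective, and suppose that \textup{(O)} holds for the objects $X$ in a family whose subobjects generate $\Ecal$. Then \textup{(O)} holds in general, and the lift $\Ecal\to\PSh(L_p)$ of $p^*$ is the inverse image of a hyperconnected morphism. If \textup{(S)} also holds, its essential image is $\Cont(L_p)$.
\end{lemma}
\begin{proof}
Being conservative, $p^*$ reflects inclusions of subobjects, so (O) passes to subobjects of members of the family. Every element of any $pX$ is $g(x)$ for some morphism $g$ defined on such a subobject. Since $g(x)L_p=g(xL_p)$ and $p^*$ preserves images, (O) holds in general.

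Taking unions, every sub-$L_p$-set of $pX$ comes from a subobject of $X$. Applied to the graph of an equivariant map, this and conservativity show that the lift is full. Applied to the kernel of an equivariant surjection, they show that its essential image is closed under quotients. The lift is faithful and preserves colimits and finite limits, so the second assertion follows.

If $x$ supports $z$, then $zL_p$ is a quotient of $xL_p$, and so lies in the essential image. Under (S), every continuous $L_p$-set is a quotient of a coproduct of such orbits.
\end{proof}

\begin{thm}\label{thm:char}
For a point $p$ of a topos $\Ecal$, the following are equivalent:
\begin{enumerate}
\item some equivalence $\Ecal\simeq\Cont(M,\tau)$ identifies $p$ with the canonical point;
\item $p$ is an essential surjection followed by a fine hyperconnected morphism;
\item $p$ is surjective and satisfies \textup{(O)} and \textup{(S)};
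\item $p^*$ lifts to an equivalence $\Ecal\simeq\Cont(L_p)$.
\end{enumerate}
In particular, $\Ecal$ is a topos of continuous actions if and only if it has such a point.
\end{thm}
\begin{proof}
Proposition \ref{prop:fine} gives $1\Leftrightarrow2$, Lemma \ref{lem:orbit} gives $3\Rightarrow4$, and $4\Rightarrow1$ is immediate.

($1\Rightarrow3$) The canonical point is surjective, and the action of $M$ defines a continuous homomorphism $\phi:M\to L_p$. For $x\in pX$ and $f\in L_p$, naturality along $xM\hookrightarrow X$ gives $xf\in xM$. Hence $xL_p=xM$, which proves (O) and shows that $\phi$ has dense image.

Let $z$ belong to a continuous $L_p$-set $Z$. Restricting along $\phi$ gives an object $X$ of $\Cont(M,\tau)$ with the same elements. Let $x$ be $z$ regarded as an element of $pX$. The maps $f\mapsto xf$ and $f\mapsto zf$ are locally constant and agree on $\phi(M)$, so they are equal. Thus $x$ supports $z$.
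\end{proof}

By $1\Rightarrow4$ and the description of $L_p$ as a limit in \cite[Proposition 3.16]{R}, the second assertion of \cite[Theorem 3.20]{R} remains true: $\Cont(M,\tau)$ is always presented by a monoid with a prodiscrete topology.

\section{Eliminating the point}\label{sec:eliminate}

\subsection{Points from inverse systems}

A \textbf{system} in $\Ecal$ is a diagram of epimorphisms $A_j\too A_i$, for $i\leq j$ in a directed poset $I$. It determines a left exact functor
\[uX:=\varinjlim_i\Ecal(A_i,X).\]
Let $a_i\in uA_i$ be the class of the identity. Suppose that $u$ is a point, and write $f_i:=a_if$ for $f\in L_u$. By the Yoneda lemma, $f\mapsto(f_i)_i$ identifies $L_u$ with $\varprojlim_i uA_i$. This is a homeomorphism, because every element of $uX$ is the image of some $a_i$.

\begin{lemma}\label{lem:system}
Suppose that $u$ is a point, that every member of a generating family is a quotient of some $A_i$, and that
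\begin{equation}\label{eq:H}
\text{every projection $L_u\to uA_i$ is surjective.}\tag{H}
\end{equation}
Then $u$ is surjective and satisfies \textup{(O)}. Condition \eqref{eq:H} is automatic when $I=\omega$.
\end{lemma}
\begin{proof}
The $A_i$ generate, and the transition maps of the colimit defining $uX$ are injective, so $u$ is faithful. If $x=g(a_i)$, then $xL_u=g(uA_i)=u(\operatorname{im}g)$ by \eqref{eq:H}. The last assertion holds because $u$ preserves epimorphisms.
\end{proof}

\begin{prop}\label{prop:presheaf}
Let $\Ccal$ be a countable category. Then $\PSh(\Ccal)$ is a topos of continuous actions if and only if $\Ccal$ is non-empty and any two of its objects are retracts of a third.
\end{prop}
\begin{proof}
The topos $\Cont(M,\tau)$ is non-degenerate, and any two of its supercompact objects $xM$, $yM$ are quotients of a third, namely $(x,y)M$. In $\PSh(\Ccal)$, the representables are supercompact and projective, and every supercompact object is a quotient of one. This proves necessity.

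Conversely, choose a tower $A_0\leftarrow A_1\leftarrow\cdots$ of split epimorphisms in $\Ccal$ such that every object is a retract of some $A_n$. Then $u$ is a filtered colimit of evaluation functors, so it is a point, and Lemma \ref{lem:system} applies. We verify (S) using retractions, as in \cite{DLL}. Given $z$, choose $n$ such that $e_n=a_n$ implies $ze=z$. Composites of the transition maps and of chosen sections form a cone $(g_m:A_n\to A_m)_m$ with $g_n=1$. Define $e\in L_u$ by $e_m=g_m(a_n)$. Then $(ef)_m=g_m(f_n)$, so $zf=zef$ depends only on $f_n$. Thus $a_n$ supports $z$, and Theorem \ref{thm:char} applies.
\end{proof}

\subsection{Amalgamation}

For the rest of this section, $\Ecal$ is a two-valued topos and $\Gcal$ is a small generating full subcategory of supercompact objects which contains $1$. Every topos of continuous actions is two-valued and has such a subcategory \cite[Corollary 1.19]{R}. A \textbf{cover} is an epimorphism of $\Ecal$ between objects of $\Gcal$. Since supercompact objects are not initial, every object of $\Gcal$ covers $1$. Membership of $\Gcal$ is understood up to isomorphism, and `countable' refers to both objects and morphisms.

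\begin{dfn}
An \textbf{amalgam} of covers $B\too A\twoheadleftarrow C$ is a pair of covers $B\twoheadleftarrow D\too C$ making a commutative square. We say that $\Gcal$ has \textbf{amalgamation} if amalgams always exist. The amalgamation is \textbf{dense} if the resulting morphisms $D\to B\times_AC$ are always jointly epic, and \textbf{free} if $B\times_AC$ always belongs to $\Gcal$.

A system $(A_i)$ in $\Gcal$ is \textbf{generic} if, for every cover $B\too A_i$, there are $j\geq i$ and a cover $A_j\too B$ such that $A_j\too B\too A_i$ is the transition map.
\end{dfn}

Free amalgamation is dense. In the next lemma, the countable case is the usual Fra\"iss\'e construction \cite{K,RT}. The free case adapts the construction behind Barr's embedding theorem \cite{B}; see also \cite{Mak}.

\begin{lemma}\label{lem:generic}
If $\Gcal$ is countable with amalgamation, it has a generic system indexed by $\omega$. If $\Gcal$ has free amalgamation, it has a generic system satisfying \eqref{eq:H}. In either case, every object of $\Gcal$ is covered by some $A_i$, and $u$ is a surjective point satisfying \textup{(O)}.
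\end{lemma}
\begin{proof}
First consider any generic system. Given $x:A_i\to X$ and a jointly epic family $(X_\alpha\to X)$, the morphisms $B\to A_i$ in $\Gcal$ whose composites with $x$ factor through some $X_\alpha$ are jointly epic. One of them is a cover, so by genericity the class of $x$ lifts to some $uX_\alpha$. Thus $u$ is left exact and preserves jointly epic families, and so is a point \cite[Chapter VII]{MM}. Amalgamating $G\in\Gcal$ with some $A_i$ over $1$ and using genericity gives a cover $A_j\too G$. By Lemma \ref{lem:system}, it remains to construct the systems.

In the countable case put $A_0=1$. Arrange that each of the countably many covers $B\too A_i$ is considered at some stage $n\geq i$, and let $A_{n+1}$ be an amalgam of $B$ and $A_n$ over $A_i$.

In the free case we construct sets of \emph{cells} $\emptyset=K_0\subseteq K_1\subseteq\cdots$. Each cell $c\in K_{n+1}\setminus K_n$ has a finite boundary $\partial c\subseteq K_n$, and we call $n$ its level. A set $F$ of cells is \emph{closed} if it contains the boundaries of its members. Each $\partial c$ will be closed, and $c$ will carry a cover $B_c\too A_{\partial c}$. Here, for $F$ finite and closed, $A_F$ is the limit of the objects $B_c$, $c\in F$, along the maps $B_c\to A_{\partial c}\to B_{c'}$, $c'\in\partial c$. In particular $A_\emptyset=1$. To form $K_{n+1}$, add one new cell with boundary $F$ for every finite closed $F\subseteq K_n$ and every cover $B\too A_F$.

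If $F'\subsetneq F$ are finite and closed and $c\in F\setminus F'$ has maximal level, then $F\setminus\{c\}$ is closed and
\[A_F=A_{F\setminus\{c\}}\times_{A_{\partial c}}B_c.\]
By induction on $|F|$, free amalgamation shows that $A_F\in\Gcal$ and that every $A_F\to A_{F'}$ is a cover. So the $A_F$ form a system. It is generic, because $A_{\partial c\cup\{c\}}=B_c$.

An element of $uA_F$ is a compatible family of elements $b_c\in uB_c$ for $c\in F$, and an element of $L_u$ is such a family indexed by all cells. We extend the former to the latter by induction on level, using the surjections $uB_c\to uA_{\partial c}$. This proves \eqref{eq:H}.
\end{proof}

\begin{thm}\label{thm:amalg}
Suppose that $\Gcal$ has free amalgamation, or that it is countable and has dense amalgamation. Then $\Ecal$ is a topos of continuous actions. In the second case the monoid may be taken to be Polish.
\end{thm}
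\begin{proof}
Take $u$ as in Lemma \ref{lem:generic}. In the countable case $L_u$ is the limit of a tower of countable discrete sets, so it is Polish. By Theorem \ref{thm:char} we need only prove (S).

Given $z$, choose $i$ such that $w_i=a_i$ implies $zw=z$. We claim that $a_i$ supports $z$. Let $f,g\in L_u$ satisfy $f_i=g_i$. By continuity, there is $j\geq i$ such that
\[h_j=f_j\Rightarrow zh=zf\qquad\text{and}\qquad h_j=g_j\Rightarrow zh=zg\qquad\text{for all }h\in L_u.\]
The pair $(f_j,g_j)$ lies in $u(A_j\times_{A_i}A_j)$. By density, there are an amalgam $s,t:D\too A_j$ over $A_i$ and an element $d\in uD$ with $s(d)=f_j$ and $t(d)=g_j$. By genericity, there is a cover $c:A_k\too D$ such that $s\circ c$ is the transition map.

Using \eqref{eq:H}, choose $h,w\in L_u$ with $c(h_k)=d$ and $w_j=t(c(a_k))$. Since $s$ and $t$ agree over $A_i$, we have $w_i=a_i$. Moreover
\[h_j=s(d)=f_j,\qquad (wh)_j=t(c(a_kh))=t(d)=g_j.\]
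Therefore $zf=zh=zwh=zg$.
\end{proof}

\begin{crly}\label{crly:regular}
A regular theory $\Tbb$, over a signature of any cardinality, is classified by a topos of continuous actions if and only if it proves every regular formula without free variables.
\end{crly}
\begin{proof}
The classifying topos consists of the sheaves on the regular syntactic category, for the subcanonical topology in which a sieve covers when it contains a regular epimorphism \cite[D3.1]{J}. The representables are therefore supercompact, and they are closed under finite limits. By Theorem \ref{thm:amalg}, the topos is a topos of continuous actions if and only if it is two-valued.

The regular sentences define non-zero subterminal objects. Every non-zero subterminal object contains one of these, namely the support of some representable. So the topos is two-valued exactly when every regular sentence defines $1$, that is, is provable.
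\end{proof}

Thus the theories of groups, of modules over any ring and of inhabited objects are classified by toposes of continuous actions, while the theory of rings is not. In this situation Barr's theorem gives a full embedding of the syntactic category into some $\PSh(M)$. The corollary identifies the whole classifying topos with the category of \emph{all} continuous actions of a suitable monoid.

\begin{xmpl}\label{xmpl:K}
The topos studied in \cite{Y2} consists of the sheaves on the category $\Gcal$ of finite posets with a least element and open maps, for the subcanonical topology generated by the surjections. Here a monotone map is open if it sends up-sets to up-sets. The topos is two-valued, since every object of $\Gcal$ covers $1$.

Given surjections $B\too A\twoheadleftarrow C$, their pullback $P$ as posets is an amalgam. Given also maps $Z\to B$ and $Z\to C$ in $\Gcal$ which agree over $A$, form $D$ from $P\sqcup Z$ by placing the least element of $P$ below all of $Z$. The induced maps $D\to B$ and $D\to C$ are open surjections, so $D$ is an amalgam, and $Z\to B\times_AC$ factors through it. Hence amalgamation is dense, and Theorem \ref{thm:amalg} confirms the conclusion of \cite[Theorem 3.1]{Y2}.
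\end{xmpl}

\begin{rmk}
Neither hypothesis of the second case of Theorem \ref{thm:amalg} can be dropped. The site of Remark \ref{rmk:gap} is countable and has amalgamation. The atoms of a connected atomic topos have dense amalgamation, but such a topos need not have a point \cite{Mak}.
\end{rmk}

\subsection{The Fra\"iss\'e point as a test}

Without density, we can still reduce the question to a single monoid computed from the site. Call $\Gcal$ \textbf{hereditary} if it contains every supercompact subobject of a finite product of its objects.

\begin{thm}\label{thm:test}
Let $\Gcal$ be countable and hereditary, with amalgamation, and let $u$ be the point given by a generic system $(A_n)_{n\in\omega}$. The following are equivalent:
\begin{enumerate}
\item $\Ecal$ is a topos of continuous actions;
\item every right congruence on $L_u$ with open classes contains $\{(f,g)\mid f_n=g_n\}$ for some $n$;
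\item $u$ lifts to an equivalence $\Ecal\simeq\Cont(L_u)$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition 2 restates (S) for $u$. So $2\Leftrightarrow3$ by Theorem \ref{thm:char}, and clearly $3\Rightarrow1$. Suppose that $\Ecal=\Cont(M,\tau)$, with canonical point $p$. We prove (S) for $u$.

For either point, an element $x$ of an object lies in a least subobject $\langle x\rangle$. This is $xM$ for $p$, and the image of a representing morphism for $u$. It is supercompact, and any morphism $g$ maps $\langle x\rangle$ onto $\langle g(x)\rangle$. Let $T$ be the $M$-set $\varprojlim pA_n$, which maps onto every $pA_n$. Call tuples $\mathbf t\in T^r$ and $\mathbf f\in L_u^r$ \emph{alike} if $\langle\mathbf t_n\rangle=\langle\mathbf f_n\rangle$ in $A_n^r$ for every $n$.

\emph{Step 1: every $\mathbf t$ is alike some $\mathbf f$, and for any one $n$ we may prescribe $\mathbf f_n$ to be any $y$ with $\langle y\rangle=\langle\mathbf t_n\rangle$.} By heredity, the $\langle\mathbf t_n\rangle$ form a tower of covers. Such elements $y$ are those represented by covers $A_i\too\langle\mathbf t_n\rangle$, and they exist by Lemma \ref{lem:generic}. Amalgamate such a cover with $\langle\mathbf t_{n+1}\rangle\too\langle\mathbf t_n\rangle$ and apply genericity. This gives a cover $A_j\too\langle\mathbf t_{n+1}\rangle$ representing a lift of $y$. Iterating produces $\mathbf f$.

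\emph{Step 2: transferring a congruence to $T$.} Let $z$ belong to a continuous $L_u$-set. By Lemma \ref{lem:orbit}, there are subobjects $R_n\subseteq A_n^2$ with $uR_n=\{(f_n,g_n)\mid zf=zg\}$. Since $f\mapsto zf$ is locally constant,
\begin{equation}\label{eq:closed}
zf=zg\iff(f_n,g_n)\in uR_n\text{ for all }n.
\end{equation}
For $t,t'\in T$, write $t\approx t'$ if $(t_n,t'_n)\in pR_n$ for all $n$. This relation is $M$-invariant. If $(t,t')$ and $(f,f')$ are alike, then $t\approx t'$ if and only if $zf=zf'$. Step 1, applied to triples, thus shows that $\approx$ is an equivalence relation.

Given $t$, take $f$ alike $t$, and take $n$ such that $g_n=f_n$ implies $zg=zf$. If $t'_n=t_n$, then $\langle(t_n,t'_n)\rangle=\langle(f_n,f_n)\rangle$. Step 1 gives $(g,g')$ alike $(t,t')$ with $g_n=g'_n=f_n$, whence $t\approx t'$. Applying this to $tm$ in place of $t$ gives $\Ical_{t_n}^m\subseteq\Ical_{[t]}^m$ for some $n$. Hence $X:=T/{\approx}$ is a continuous $M$-set, and so an object of $\Ecal$.

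\emph{Step 3: finding a support in $uX$.} Let $\Gamma_n\subseteq A_n\times X$ be the subobject $\{(t_n,[t])\mid t\in T\}$. The maps $\Gamma_{n+1}\to\Gamma_n\to A_n$ are epic, and $\Gamma_n\times_X\Gamma_n\to A_n^2$ factors through $R_n$. Say that $f\in L_u$ \emph{lies over} $x\in uX$ if $(f_n,x)\in u\Gamma_n$ for all $n$. By \eqref{eq:closed}, if $f$ and $g$ lie over the same element, then $zf=zg$.

Choose $n$ such that $w_n=a_n$ implies $zw=z$. Lift $a_n$ to $u\Gamma_n$, and then successively up the tower. We obtain $w\in L_u$ with $w_n=a_n$, lying over some $x\in uX$. If $xf=xg$, then $wf$ and $wg$ both lie over this element, so $zf=zwf=zwg=zg$. Thus $x$ supports $z$.
\end{proof}

\section{A theory which detects the continuum hypothesis}\label{sec:CH}

For countable sites, the criteria above quantify only over countable objects. We now show that this cannot be achieved in general, even for coherent toposes. Our theory is designed so that a presenting model must have at least $2^{\aleph_0}$ elements, and can have at most $\aleph_1$.

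\subsection{Fast sets}

Fix a computable enumeration $(q_k)_{k\in\omega}$ of $\mathbb{Q}\cap[0,1]$. A finite or infinite set $a=\{k_0<k_1<\cdots\}\subseteq\omega$ is \textbf{fast} if $|q_{k_i}-q_{k_j}|\leq2^{-i}$ whenever $i<j$. The next lemma is a variant of standard facts about the ideal generated by convergent sequences \cite{H}.

\begin{lemma}\label{lem:fast}
\leavevmode
\begin{enumerate}
\item A set is fast if and only if all its finite subsets are.
\item Let $a$ be finite and $K$ infinite, with $a\cup\{k\}$ fast for every $k\in K$. Then $a\cup K'$ is fast for some infinite $K'\subseteq K$.
\item Given fewer than $2^{\aleph_0}$ fast sets, there is an infinite fast set having finite intersection with each of them.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, passing to a subset can only lower the position of an element, and each inequality can be checked on a finite initial segment.

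For 2, use the Bolzano--Weierstrass theorem to choose $k'_0<k'_1<\cdots$ in $K$, above all elements of $a$, with $|q_{k'_i}-q_{k'_j}|\leq2^{-|a|-i}$ for $i<j$. The remaining inequalities hold by hypothesis.

For 3, the sequence $(q_k)$ converges along every infinite fast set. Choose $\xi\in[0,1]$ which is not the limit along any of the given sets, and choose $k_0<k_1<\cdots$ with $|q_{k_i}-\xi|\leq2^{-i-1}$.
\end{proof}

\subsection{The theory and its models}

\begin{dfn}
The coherent theory $\TCH$ has sorts $V$ and $S_k$ ($k\in\omega$), a constant $*$ of sort $V$, function symbols $\pi_k:S_k\to V$, and binary relation symbols $R_n$ on $V$ ($n\geq1$). Its axioms are the following, the last being imposed for every finite set $a$ which is not fast:
\begin{align*}
R_{n+1}(v,w)&\vdash R_n(v,w),\\
\top&\vdash R_n(*,v)\wedge R_n(v,*),\\
\top&\vdash v=w\vee R_1(v,w)\vee R_1(w,v),\\
R_n(v,w)\wedge R_n(v',w)&\vdash v=v'\vee R_{n+1}(v,w)\vee R_{n+1}(v',w),\\
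\top&\vdash\exists s\;\pi_k(s)=v,\\
\pi_k(s)=*\wedge\pi_k(s')=*&\vdash s=s',\\
\textstyle\bigwedge_{k\in a}\bigl(\pi_k(s_k)=v\wedge\pi_k(s'_k)=v\bigr)&\vdash\textstyle\bigvee_{k\in a}s_k=s'_k.
\end{align*}
\end{dfn}

In a model, call the elements of $V$ other than $*$ \textbf{vertices}. The \textbf{colour} $c(v,w)\in\omega\cup\{\infty\}$ of a pair of vertices is the supremum of the $n$ with $R_n(v,w)$, or $0$ if there are none. Write $S_k(v)$ for the fibre of $\pi_k$ over $v$, and put $D(v):=\{k\mid |S_k(v)|>1\}$. The axioms say the following.
\begin{itemize}
\item For distinct vertices $v,w$, one of $c(v,w)$ and $c(w,v)$ is positive.
\item For fixed $w$, each finite positive colour $c(v,w)$ occurs for at most one $v$.
\item All fibres are non-empty, those over $*$ are singletons, and every $D(v)$ is fast.
\end{itemize}
A homomorphism consists of a map on $V$ fixing $*$, together with arbitrary maps between the corresponding fibres. The only further condition is that colours do not decrease on pairs of vertices which are both sent to vertices. We write homomorphisms on the right and compose them from left to right.

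A \textbf{finite substructure} $A$ of a model $U$ is a finite set of elements containing $*$ and closed under the $\pi_k$. For any model $W$,
\begin{equation}\label{eq:extend}
\text{every homomorphism $A\to W$ extends to a homomorphism $U\to W$.}
\end{equation}
Indeed, send the vertices outside $A$ to $*$, and send each remaining element to any element of the appropriate fibre.

A model is \textbf{small} if it has finitely many vertices, finite colours and finite fibres. It is \textbf{tiny} if, in addition, every $D(v)$ is finite. Up to isomorphism there are at most $2^{\aleph_0}$ small models and countably many tiny ones.

Given small models $(W_\alpha)_{\alpha<\lambda}$ with $0<\lambda\leq\omega_1$, we form their \textbf{wedge} by taking their disjoint union and identifying the copies of $*$ and of its fibres. It remains to colour the pairs from different summands. For each vertex $w$ of $W_\beta$, the earlier summands have countably many vertices $v$. Give these distinct finite colours $c(v,w)$, larger than all colours in $W_\beta$, and put $c(w,v)=0$. The result is a model with finite colours. Each $W_\alpha$ is a retract of it, by the map sending all other vertices to $*$.

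We identify models with points of the classifying topos $\Set[\TCH]$. Recall that the subobjects of finite products of sorts are exactly the interpretations of geometric formulas, that they generate the topos, and that the topos has enough points by Deligne's theorem \cite[D3.1, D3.3]{J}. In particular, $L_U$ is the monoid of endomorphisms of the model $U$, with the topology of pointwise convergence.

\begin{lemma}\label{lem:approx}
Suppose that a tuple $\mathbf w$ in a model $W$ satisfies a geometric formula $\psi$. Then $\mathbf w$ is the image, under a homomorphism, of a tuple satisfying $\psi$ in a tiny model.
\end{lemma}
\begin{proof}
Every geometric formula is equivalent to a disjunction of formulas $\exists\mathbf y\,\theta(\mathbf x,\mathbf y)$, with $\theta$ a finite conjunction of atomic formulas. Choose a disjunct satisfied by $\mathbf w$, and take the finite substructure generated by $\mathbf w$ and by witnesses for $\mathbf y$. Over each of its elements of sort $V$, add one element of every fibre which it misses. Finally, replace the infinite colours by distinct integers larger than all its finite colours and all $n$ for which $R_n$ occurs in $\theta$. The result is a tiny model in which $\theta$ still holds, and its inclusion in $W$ is a homomorphism.
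\end{proof}

\begin{prop}\label{prop:U}
Let $U$ be a model with finite colours which has every tiny model as a retract. Then $U$ is a surjective point satisfying \textup{(O)}. In particular, $\Set[\TCH]$ satisfies \eqref{eq:R}.
\end{prop}
\begin{proof}
Homomorphisms preserve geometric formulas. So a geometric sequent which holds in $U$ holds in its retracts, and hence in all models by Lemma \ref{lem:approx}. By Deligne's theorem, $U$ therefore reflects inclusions between subobjects of products of sorts. Applying this to the equalizer of two morphisms defined on such a subobject shows that $U$ is faithful.

Let a tuple $\mathbf x$ generate the finite substructure $A$. By \eqref{eq:extend}, its orbit consists of its images under homomorphisms $A\to U$. This set is defined by a finite conjunction: take the equations between terms which $\mathbf x$ satisfies, and the formulas $R_{c(v,w)}(v,w)$ for vertices $v,w$ of $A$ with positive colour. Now apply Lemma \ref{lem:orbit}. For the last assertion, let $U$ be a wedge of all the tiny models.
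\end{proof}

\subsection{The equivalence with the continuum hypothesis}

\begin{prop}\label{prop:ifCH}
Let $U$ be a model which has every small model as a retract. Then $U$ satisfies \textup{(S)}.
\end{prop}
\begin{proof}
Let $z$ belong to a continuous $L_U$-set. Choose a finite substructure $A$ such that every endomorphism fixing $A$ pointwise fixes $z$. Enlarge $A$ to a submodel $U_0$ with the same vertices, by adding one element $t_{v,k}$ of each fibre $S_k(v)$, $v\in A$, which $A$ misses. Choose $k_0$ such that $A$ has no elements of sort $S_k$ for $k\geq k_0$.

By \eqref{eq:extend}, there is a homomorphism $e:U\to U_0$ fixing $A$. For a homomorphism $\phi:U_0\to U$, put $z[\phi]:=z(e\phi)$. This is a locally constant function of $\phi$ for the topology of pointwise convergence, and for $f\in L_U$ we have
\[z[\phi f]=z[\phi]f,\qquad zf=z[f|_{U_0}].\]
Call $k\geq k_0$ \emph{relevant} if there are homomorphisms $\phi_k,\phi'_k:U_0\to U$ which differ only at one element $t_{v_k,k}$ and satisfy $z[\phi_k]\neq z[\phi'_k]$.

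We claim that only finitely many $k$ are relevant. Suppose otherwise. Since $A$ is finite, there is an infinite set $K$ of relevant indices such that $v_k=v$ is constant and all the $\phi_k$ identify the same pairs of elements of $A$. Call a vertex of $A$ \emph{surviving} if these $\phi_k$ do not send it to $*$. The vertex $v$ survives, because fibres over $*$ are singletons.

Define a tiny model $Q$ whose vertices are the surviving ones, with their colours from $U$. Its fibres over these vertices are the fibres of $U_0$ modulo the kernel of $\phi_k$. They do not depend on $k\in K$, since every fibre of $U_0$ is a singleton or lies in $A$. Let $\kappa:U_0\to Q$ be the quotient map, which sends the other vertices to $*$. Then $\phi_k=\kappa\chi_k$ for a homomorphism $\chi_k:Q\to U$ which is injective on each fibre.

Let $a$ be the finite set $D(v)$ computed in $Q$. For $k\in K$, the set $a\cup\{k\}$ is contained in the set $D(v\phi_k)$ computed in $U$, so it is fast. By Lemma \ref{lem:fast}, we may shrink $K$ to an infinite set for which $a\cup K$ is fast. We then obtain a small model $W$ from $Q$ by adding a second element $t'_k$ to $S_k(v)$ for every $k\in K$.

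Regard $\kappa$ as a map into $W$. Let $\kappa_k:U_0\to W$ agree with $\kappa$, except that it sends $t_{v,k}$ to $t'_k$. Extend $\chi_k$ to $W$ by sending $t'_k$ to $t_{v,k}\phi'_k$, and the other new elements anywhere in the appropriate fibres. Then
\[\phi_k=\kappa\chi_k,\qquad\phi'_k=\kappa_k\chi_k.\]
By hypothesis there are $\iota:W\to U$ and $\rho:U\to W$ with $\iota\rho=1$. The maps $\kappa_k\iota$ converge pointwise to $\kappa\iota$, so $z[\kappa_k\iota]=z[\kappa\iota]$ for large $k\in K$. Acting by the endomorphism $\rho\chi_k$ gives $z[\phi'_k]=z[\phi_k]$. This contradiction proves the claim.

Choose $k_1\geq k_0$ above all relevant indices. Let $F$ be the finite set of elements of $U_0$ of sort $V$ or of sort $S_k$ with $k<k_1$. Suppose that $\phi,\phi':U_0\to U$ agree on $F$. Enumerate the remaining elements of $U_0$, and change $\phi$ into $\phi'$ one element at a time. This gives a sequence of homomorphisms converging to $\phi'$, along which $z[-]$ is constant. Hence $z[\phi]=z[\phi']$, and a tuple listing $F$ supports $z$.
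\end{proof}

\begin{thm}\label{thm:CH}
The classifying topos of $\TCH$ is a topos of continuous actions if and only if $2^{\aleph_0}=\aleph_1$.
\end{thm}
\begin{proof}
Under CH we can form a wedge $U$ of representatives of all the small models. By Propositions \ref{prop:U} and \ref{prop:ifCH} and Theorem \ref{thm:char}, we have $\Set[\TCH]\simeq\Cont(L_U)$.

Conversely, suppose that $\Set[\TCH]\simeq\Cont(M,\tau)$, and let $U$ be the model given by the canonical point.

We first show that $U$ has finite colours. The pairs in $U$ which satisfy every $R_n$ form a sub-$M$-set of $V\times V$. This is a subobject contained in every $R_n$, so it is defined by a geometric formula $\psi$ which implies every $R_n$ in all models. A pair of vertices of infinite colour would satisfy $\psi$. By Lemma \ref{lem:approx}, it would be the image of a pair satisfying $\psi$ in a tiny model. The latter would be a pair of vertices of infinite colour, which is impossible.

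It follows that for each vertex $w$ there are only countably many $v$ with $c(v,w)>0$. An argument going back to Sierpi\'nski now shows that $U$ has at most $\aleph_1$ vertices. Otherwise, take a set $P$ of $\aleph_1$ vertices. There is a vertex $v\notin P$ with $c(v,w)=0$ for all $w\in P$, since only $\aleph_1$ vertices are excluded. Then $c(w,v)>0$ for all $w\in P$, a contradiction.

Suppose that CH fails. By Lemma \ref{lem:fast}, there is an infinite fast set $a$ having finite intersection with $D(v)$ for every vertex $v$ of $U$. Let $X_n$ be the fibre product over $V$ of the sorts $S_k$ indexed by the first $n$ elements of $a$, so that $X_0=V$. This tower satisfies the hypothesis of Lemma \ref{lem:tower}. Hence the topos contains an epimorphism $Y\too V$ together with morphisms $Y\to S_k$ over $V$ for all $k\in a$.

Now let $W$ be the model with a single vertex $v$, with $c(v,v)=0$, in which $S_k(v)$ has two elements for $k\in a$ and one element otherwise. Choose $y\in WY$ lying over $v$. It is the image of a finite tuple under a morphism into $Y$ from a subobject of a product of sorts. For large $k\in a$, the automorphism of $W$ which exchanges the two elements of $S_k(v)$ fixes this tuple. It therefore fixes $y$, and so fixes the image of $y$ in $S_k(v)$. This is a contradiction, so CH holds.
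\end{proof}

\begin{crly}\label{crly:nogo}
Assume that ZFC is consistent. There is no formula $\Phi$ of second-order arithmetic for which ZFC proves that a countable coherent theory $\Tbb$ is classified by a topos of continuous actions if and only if $\Phi(\Tbb)$.
\end{crly}
\begin{proof}
Since $\TCH$ is computable, $\Phi(\TCH)$ would be a sentence of second-order arithmetic provably equivalent to CH. But CH can fail, and over a model in which it fails it can be forced without adding reals \cite[Chapter VII]{Ku}. Such a forcing changes the truth of no sentence of second-order arithmetic.
\end{proof}

This excludes every criterion which quantifies only over the formulas of the theory, its countable models, and other objects coded by reals.

\section{Conclusion}\label{sec:conclusion}

Condition \eqref{eq:R} defines a strictly larger class than the toposes of continuous actions, and fineness accounts for the difference. Results deduced from \cite[Proposition 3.19]{R} for an arbitrary hyperconnected morphism should be re-examined. For the morphisms $\PSh(M)\to\Cont(M,\tau)$, that proposition remains valid by Theorem \ref{thm:char}.

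The question of which theories are classified by toposes of continuous actions has a simple syntactic answer for regular theories. Once finite disjunctions are allowed, it is independent of ZFC for a single computable theory. We leave two questions open. Does \eqref{eq:R} suffice for presheaves on an uncountable category? Can condition 2 of Theorem \ref{thm:test} be replaced by a first-order condition on $\Gcal$?

\end{document}
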